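\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\calF}{\mathcal F}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A characterization of the forms of degree at most six\\ satisfying local functional equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kogiso and Sato proved that the Clifford quartic forms satisfy local functional equations, although most of them are not relative invariants of prehomogeneous vector spaces. They asked for a characterization of the polynomials satisfying such equations. We solve this problem in degree at most $6$, in any number of variables. An irreducible real form of degree at most $6$ satisfies a local functional equation if and only if it is homaloidal and its multiplicative Legendre transform is a polynomial. For reducible forms one condition on the Hessian has to be added. In every degree we prove that these conditions are necessary, and that they are sufficient under a hypothesis on the singularity of the transform along the dual variety.
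\end{abstract}

\section*{Introduction}

Let $P$ and $P^*$ be real forms of degree $d\geq1$ on $\R^n$ and on its dual. Let $\Omega_i$ run through the connected components of $\{x\in\R^n\mid P(x)\neq0\}$. The function equal to $\abs{P}^s$ on $\Omega_i$ and to $0$ elsewhere continues to a tempered distribution $\abs{P}_i^s$, meromorphic in $s\in\C$. Define $\Omega_j^*$ and $\abs{P^*}_j^s$ in the same way. We say that $(P,P^*)$ satisfies a \emph{local functional equation} if
\begin{equation}\label{eqn:LFE}
 \widehat{\abs{P}_i^s}=\sum_j\gamma_{ij}(s)\,\abs{P^*}_j^{-s-n/d}\qquad\text{for all }i,
\end{equation}
where the hat denotes the Fourier transform and the $\gamma_{ij}$ are meromorphic functions.

The classical examples are the relative invariants of irreducible regular prehomogeneous vector spaces (\cite{SS}). For them the equation is a consequence of the group action. Examples of another kind were found by Faraut and Kor\'anyi \cite{FK}. Using the pullback theorem of F.~Sato \cite{Sato}, Kogiso and Sato \cite{KS} enlarged these to the family of Clifford quartic forms. They proved (\ref{eqn:LFE}) for this family and showed that most of its members are not prehomogeneous. They left open the problem of characterizing the forms that satisfy (\ref{eqn:LFE}).

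They also pointed to a closely related condition, studied by Etingof, Kazhdan and Polishchuk \cite{EKP}. Put
\[
 \phi=\nabla\log P,\qquad J_P=\det(\log P)''.
\]
We call $P$ an \emph{EKP-form} if $J_P\not\equiv0$ and there is a form $P^*$ such that
\begin{equation}\label{eqn:EKP}
 P^*(\phi(x))=1/P(x).
\end{equation}
Then $P^*$ is the \emph{multiplicative Legendre transform} of $P$. These are the homaloidal EKP-polynomials of \cite{Dolgachev,KS}. We call an EKP-form \emph{balanced} if $J_P^{\,d}P^{2n}$ is constant. An irreducible EKP-form is always balanced.

Condition (\ref{eqn:EKP}) and the condition on $J_P$ say that (\ref{eqn:LFE}) holds in the leading term of the stationary phase approximation as $s\to\infty$. The question is whether the leading term forces the exact identity. The affirmative results known to us rest on an explicit description of the forms. Cubic EKP-forms are prehomogeneous (\cite{EKP,CS}), the Clifford quartic forms are treated in \cite{KS}, and irreducible complete hyperbolic EKP-forms are Jordan determinants (Wei \cite{Wei}). Functional equations for another explicit class, the polarizations of homaloidal polynomials, are given in \cite{KS2}.

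In this paper we derive (\ref{eqn:LFE}) from (\ref{eqn:EKP}) with no group action, quadratic mapping or classification. Our results are as follows.
\begin{itemize}
\item Let $P$ be a real form of degree $d\leq6$ in any number of variables. There is a form $P^*$ satisfying (\ref{eqn:LFE}) if and only if $P$ is a balanced EKP-form (Theorem \ref{thm:main}). Thus the functional equation of Kogiso and Sato extends from the irreducible Clifford quartic forms to all irreducible EKP-forms of degrees $4$, $5$ and $6$.
\item In every degree, (\ref{eqn:LFE}) implies that $P$ is a balanced EKP-form (Proposition \ref{prop:LFE}). The converse holds under a hypothesis on the singularities of $P^*$ (Theorem \ref{thm:general}). For irreducible $P$ it suffices that $P^*$ have multiplicity at least $d-2$ along the dual variety of $\{P=0\}$, after a sum of squares has been split off. We do not know whether this hypothesis can be dropped for $d\geq7$.
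\item For every quartic form satisfying (\ref{eqn:LFE}), the gamma factors are
\[
 (2\pi)^{-4s}\,\Gamma(s+1)\Gamma(s+\alpha)\Gamma\Bigl(s+1+\frac n4-\alpha\Bigr)\Gamma\Bigl(s+\frac n4\Bigr)
\]
times periodic functions, for some constant $\alpha$ (Corollary \ref{cor:gamma}). This is the shape found in \cite{KS} for the Clifford quartic forms.
\end{itemize}

The paper is organized as follows. In \S1 we prove some facts on forms with vanishing Hessian. In \S2 we reduce (\ref{eqn:LFE}) to a differential identity. In \S3 we show that a failure of this identity produces a non-constant regular function $\rho$ on the complement of $\{P=0\}$ in projective space. In \S4 we estimate poles along this hypersurface by restricting to the fibres of its Gauss map. In \S5 we conclude that $\rho$ has no pole, which proves the main theorems, and we give a non-prehomogeneous example of degree $6$.

\subsection*{Notation}
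A form is a non-zero homogeneous polynomial, with complex coefficients unless it is called real. We write $x$ for the coordinates on $V=\C^n$ and $\xi$ for the dual coordinates on $V^*$. The Hessian matrix of $f$ is $f''$. We put $P_a=\partial P/\partial x_a$, $P^*_a=\partial P^*/\partial\xi_a$, and similarly for higher derivatives. Further
\[
 \Omega=\{x\in V\mid P(x)\neq0\},\qquad \Omega^*=\{\xi\in V^*\mid P^*(\xi)\neq0\},\qquad E=\sum_a\xi_a\frac{\partial}{\partial\xi_a},
\]
and $(s)_j=s(s-1)\cdots(s-j+1)$. A polynomial $Q$ on $V^*$ defines a differential operator $Q(\partial)$ on $V$. The Fourier transform has kernel $\exp(-2\pi\sqrt{-1}\langle x,\xi\rangle)$. Differential identities for $P^s$ are understood formally. For real $P$, those with polynomial coefficients give identities for $\abs{P}_i^s$, first for large $\Re(s)$ and then by continuation.

\section{Forms with vanishing Hessian}

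Let $f$ be a form of positive degree on a complex vector space $L$. Let $\Sigma(f)\subset L^*$ be the closure of the image of $\nabla\log f$. It is an irreducible cone, and $\Sigma(f)=L^*$ if and only if $J_f\not\equiv0$. Let $W_f\subset L\times L^*$ be the closure of $\{(x,\lambda\nabla f(x))\mid x\in L,\ \lambda\in\C\}$. By homogeneity,
\[
 \{0\}\times\Sigma(f)\subset W_f\subset L\times\Sigma(f).
\]
We use two known results on modules over the ring $\mathcal D$ of differential operators on $L$.
\begin{description}
\item[(K)] The $\mathcal D$-module $\mathcal D[s]f^s$ is coherent, with characteristic variety $W_f$ (Kashiwara \cite[\S5]{Kashiwara}).
\item[(G)] The characteristic variety of $\mathcal O_L[1/f]$ is the limit of the graphs of $s\nabla\log f$ as $s\to0$, that is, $W_f\cap\{\langle x,\xi\rangle=0\}$ (Ginsburg \cite[\S3]{Ginsburg}).
\end{description}

\begin{lem}\label{lem:nilpotent}
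{\rm(1)} The cone $\Sigma(f)$ depends only on the zero set of $f$.

{\rm(2)} If a form $Q$ vanishes on $\Sigma(f)$, then $Q(\partial)^Nf^s=0$ for some $N$.
\end{lem}

\begin{proof}
By (G), $\Sigma(f)$ is the fibre over $0$ of the characteristic variety of $\mathcal O_L[1/f]$. This proves (1).

Euler's identity gives $\mathcal D[s]f^s=\mathcal Df^s$. By (K), some power $Q^N$ is the principal symbol of an operator annihilating $f^s$. Hence $Q(\partial)^Nf^s=Af^s$ with $A\in\mathcal D$ of order less than $N\deg Q$. The operator on the left lowers the degree of homogeneity by $N\deg Q$, and every term of $A$ lowers it by less. So both sides vanish.
\end{proof}

Let $Q$ be a form of degree $q$ and $F$ a function. The expression $e^{-F}Q(\partial)e^F$ is a polynomial in the derivatives of $F$. Its parts of degree $q$ and $q-1$ are
\begin{equation}\label{eqn:top}
 Q(\nabla F)\qquad\text{and}\qquad\tfrac12\tr\bigl(Q''(\nabla F)F''\bigr).
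\end{equation}
In the rest of this section $\kappa$ is a form of positive degree on $L$, with distinct irreducible factors $\kappa_1,\dots,\kappa_r$. We put $\psi=\kappa_1^{s_1}\cdots\kappa_r^{s_r}$ and $\mathbf s=(s_1,\dots,s_r)$.

\begin{lem}\label{lem:GN}
Let $Q$ be a form of degree $q$ vanishing on $\Sigma(\kappa)$. Then $Q(\nabla\log\psi)=0$, and $\psi^{-1}Q(\partial)\psi$ has degree at most $q-2$ in $\mathbf s$. If $q\leq2$, then $Q(\partial)\psi=0$.
\end{lem}

\begin{proof}
We show that the two terms (\ref{eqn:top}) vanish for $F=\log\psi$. It suffices to do so when all $s_i$ are positive integers. The first term then vanishes by Lemma \ref{lem:nilpotent} (1).

For the second we use the argument of Gordan and Noether (\cite{GN}, see also \cite{deBondt}). Put $D=(\nabla Q)(\nabla F)$. Differentiation of $Q(\nabla F)=0$ gives $F''D=0$, and Euler's identity gives $\langle D,\nabla F\rangle=0$. So $F$, $\nabla F$ and $D$ are constant on the integral curves of $D$. Hence $x\mapsto x+tD(x)$ $(t\in\C)$ is a group of automorphisms of $\{\kappa\neq0\}$. Its Jacobian $\det(1+tQ''(\nabla F)F'')$ is a polynomial in $t$ without zeros. It is therefore constant, and the trace vanishes.

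The last assertion follows because $\psi^{-1}Q(\partial)\psi$ vanishes at $\mathbf s=0$.
\end{proof}

The next proposition is needed for forms $P$ of degree $6$.

\begin{prop}\label{prop:quartic}
Assume that $\deg\kappa\leq5$. Let $Q$ be a form of degree $4$ vanishing on $\Sigma(\kappa)$. Assume that, at each point of a Zariski dense subset of $\Sigma(\kappa)$, the differential of $Q$ is a linear combination of differentials of quadratic forms vanishing on $\Sigma(\kappa)$. Then $Q(\partial)\psi=0$.
\end{prop}

\begin{proof}
Let $\mathfrak p$ be the prime ideal of $\Sigma(\kappa)$, and $\mathfrak b$ the ideal generated by the quadratic forms in $\mathfrak p$. The hypothesis says that $Q\in\mathfrak b+\mathfrak p^2$ after localization at $\mathfrak p$. So $uQ\in\mathfrak b+\mathfrak p^2$ for some form $u\notin\mathfrak p$.

By Lemma \ref{lem:GN}, $\mathfrak b$ annihilates $\psi$. The same lemma shows that, for forms $f_1,f_2\in\mathfrak p$, the degree of $\psi^{-1}f_1(\partial)f_2(\partial)\psi$ in $\mathbf s$ is at most $(\deg f_1-1)+(\deg f_2-2)$. Put $\Pi=\psi^{-1}Q(\partial)\psi$. It follows that $\psi^{-1}u(\partial)(\Pi\psi)$ has degree at most $\deg u+1$. Since $u(\nabla\log\psi)\neq0$, the degree of $\Pi$ is at most $1$. Evaluating at $\mathbf s=0$ and at the unit vectors, we get
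\[
 \Pi=\sum_i s_i\,\frac{Q(\partial)\kappa_i}{\kappa_i}.
\]

Suppose that $A=Q(\partial)\kappa_i\neq0$ for some $i$. Then $\deg A\leq1$ and $Q(\partial)\kappa_i^s=sA\kappa_i^{s-1}$. Moreover $Q$ vanishes on $\Sigma(\kappa_i)$ by Lemma \ref{lem:GN}. Thus, by Lemma \ref{lem:nilpotent} (2), the function $g=\exp(\kappa_i)$ satisfies
\[
 Q(\partial)g=Ag,\qquad Q(\partial)^Ng=0
\]
for some $N$. In particular $A$ is not constant, and we may choose the coordinates so that $A=x_1$.

Let $\mathfrak a$ be the ideal of polynomials $f(\xi)$ with $f(\partial)g=0$. For $f\in\mathfrak a$ we have
\[
 0=Q(\partial)f(\partial)g=f(\partial)(x_1g)=\frac{\partial f}{\partial\xi_1}(\partial)g.
\]
So $\mathfrak a$ and its radical are stable under translations in $\xi_1$. Write $Q=\sum_j\xi_1^jQ_j$ with $Q_j$ independent of $\xi_1$. Then all $Q_j$ lie in the radical of $\mathfrak a$. Hence there is a product $M$ of $Q_j$'s, with the largest possible number of factors (possibly zero), such that $M(\partial)g\neq0$. But then
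\[
 x_1M(\partial)g=M(\partial)(x_1g)=M(\partial)Q(\partial)g=0,
\]
a contradiction. Therefore $\Pi=0$.
\end{proof}

\section{Local functional equations and a differential identity}

We begin with the basic properties of EKP-forms (cf.\ \cite[\S3.3]{EKP}).

\begin{lem}\label{lem:basic}
Let $P$ be an EKP-form with transform $P^*$, and put $\phi^*=\nabla\log P^*$. Then $\phi:\Omega\to\Omega^*$ is an isomorphism with inverse $\phi^*$, and $P^*$ is an EKP-form with transform $P$. If $P$ is irreducible, or is real and irreducible over $\R$, then $P$ is balanced.
\end{lem}

\begin{proof}
Put $F=\log P$. Differentiating (\ref{eqn:EKP}), we get $F''\phi^*(\phi(x))=-\phi(x)=F''x$. Hence $\phi^*\circ\phi$ is the identity. Since $\phi$ is dominant, $P(\phi^*(\xi))=1/P^*(\xi)$, and the first assertions follow. The Jacobian $J_P$ is therefore a unit on $\Omega$. It is homogeneous of degree $-2n$, which gives the last assertion.
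\end{proof}

For an EKP-form we identify $\Omega$ with $\Omega^*$ by $\xi=\phi(x)$. Define a vector $w(s)=(w_1,\dots,w_n)$ by
\begin{equation}\label{eqn:w}
 P^*_a(\partial)P^s=w_a(s)P^{s-1}.
\end{equation}
It is a polynomial in $s$. Its coefficients are regular on $\Omega$ and homogeneous of degree $1$ in $x$.

\begin{lem}\label{lem:leading}
We have
\[
 w(s)=s^{d-1}x+\frac{s^{d-2}}2\Bigl((n+2-d)x+(\nabla\log J_{P^*})(\xi)\Bigr)+(\text{lower powers of }s).
\]
The coefficient of $s^{d-2}$ is a constant multiple of $x$ if and only if $P$ is balanced. It is then $\frac12(n+2-d-2n/d)x$.
\end{lem}

\begin{proof}
Put $F=\log P$ and $G=\log P^*$. Then $\nabla G(\xi)=x$, $G''=(F'')^{-1}$ and
\[
 P^*_{abc}/P^*=G_{abc}+G_{ab}x_c+G_{ac}x_b+G_{bc}x_a+x_ax_bx_c.
\]
Contract this with $F_{bc}$ and use $\sum F_{bc}x_bx_c=-d$. The expansion then follows from (\ref{eqn:top}). By homogeneity, $\nabla\log J_{P^*}$ is a constant multiple of $x$ only if the constant is $-2n/d$, and this means that $P^*$ is balanced. Since $J_{P^*}(\xi)J_P(x)=1$, this is equivalent to $P$ being balanced.
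\end{proof}

The identity that we shall prove is
\begin{equation}\label{eqn:D}
 P^*_a(\partial)P^s=\beta(s)\,x_aP^{s-1}\quad(1\leq a\leq n)\qquad\text{for some }\beta\in\C[s].
\end{equation}
Applying $\partial/\partial x_a$ and summing over $a$, we see that it implies
\begin{equation}\label{eqn:b}
 P^*(\partial)P^{s+1}=b(s)P^s,\qquad b(s)=\Bigl(s+\frac nd\Bigr)\beta(s+1).
\end{equation}

\begin{prop}\label{prop:LFE}
{\rm(1)} If two real forms $P$, $P^*$ of degree $d$ satisfy {\rm(\ref{eqn:LFE})}, then $P$ is a balanced EKP-form, and $P^*$ is a constant multiple of its transform.

{\rm(2)} If a real EKP-form and its transform satisfy {\rm(\ref{eqn:D})}, then they satisfy {\rm(\ref{eqn:LFE})}.
\end{prop}

\begin{proof}
(1) Suppose that $J_{P^*}\equiv0$. By Lemma \ref{lem:nilpotent} (2), a non-zero operator with constant coefficients annihilates the right-hand side of (\ref{eqn:LFE}). Then a non-zero polynomial annihilates $\abs{P}_i^s$, which is absurd. So $\phi^*=\nabla\log P^*$ is dominant.

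Choose $i,j$ with $\gamma_{ij}\not\equiv0$. Take the Fourier transform of $(s+1)P_a\abs{P}_i^s=\pm\partial_a\abs{P}_i^{s+1}$ and restrict it to $\Omega_j^*$. With $\lambda=-s-n/d$, we obtain
\[
 P_a(\partial)(P^*)^\lambda=\beta^*(\lambda)\,\xi_a(P^*)^{\lambda-1}
\]
for a scalar function $\beta^*$, which must be a polynomial. The coefficient of $\lambda^{d-1}$ gives $P^*(\xi)(\nabla P)(\phi^*(\xi))=c\,\xi$ with a constant $c$. Pairing with $\phi^*(\xi)$, we get $P^*(\xi)P(\phi^*(\xi))=c$. Here $c\neq0$ because $\phi^*$ is dominant. After rescaling, $P^*$ is thus an EKP-form with transform $P$. It is balanced by Lemma \ref{lem:leading}. By Lemma \ref{lem:basic}, $P$ is a balanced EKP-form as well.

(2) Fix $i$. Let $T_s$ be the Fourier transform of $\abs{P}_i^s$, and let $\varepsilon$ be the sign of $P$ on $\Omega_i$. Put $c=\varepsilon(2\pi\sqrt{-1})^d$. By (\ref{eqn:b}) and (\ref{eqn:D}),
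\begin{equation}\label{eqn:rec}
 cP^*T_{s+1}=b(s)T_s,\qquad cP_a^*T_{s+1}=-\beta(s+1)\,\partial_aT_s.
\end{equation}
Hence $P^*\partial_aT_s=-(s+n/d)P^*_aT_s$. It follows that $T_s=\gamma_{ij}(s)\abs{P^*}^{-s-n/d}$ on $\Omega_j^*$, with $\gamma_{ij}$ meromorphic.

We finish as in the prehomogeneous case. The difference $R_s$ of the two sides of (\ref{eqn:LFE}) is supported in $\{P^*=0\}$, and it also satisfies the first relation in (\ref{eqn:rec}). A tempered distribution has finite order. So, for each $s$ outside a countable set, there is an $N$ with $(P^*)^NR_s=0$, and then $R_{s-N}=0$. One value of $N$ serves for uncountably many $s$. Hence $R_s$ vanishes identically.
\end{proof}

\section{The obstruction to the differential identity}

\begin{prop}\label{prop:obstruction}
Let $P$ be a balanced EKP-form for which {\rm(\ref{eqn:D})} fails. Then there are an integer $k\geq1$ and a polynomial $\beta(s)$ such that
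\begin{equation}\label{eqn:r}
 w(s)=\beta(s)x+r(s),\qquad r(s)=s^{d-2-k}v+(\text{lower powers of }s),
\end{equation}
where $v$ is not a constant multiple of $x$. Moreover there is a non-constant regular function $\rho$ on $\Omega$, homogeneous of degree $0$, such that
\begin{equation}\label{eqn:omega}
 \omega:=\sum_av_a\,\dd\xi_a=k\rho\,\dd\log P^*-\dd\rho.
\end{equation}
\end{prop}

\begin{proof}
Let $v$ be the highest coefficient of $w(s)$ that is not a constant multiple of $x$. Lemma \ref{lem:leading} gives (\ref{eqn:r}), with $k\geq1$ and with $\beta$ monic of degree $d-1$.

Since the operators $P^*_a(\partial)$ commute, $P^*_b(\partial)(w_a(s)P^{s-1})$ is symmetric in $a$ and $b$. By the Leibniz rule,
\begin{align*}
 P_b^*(\partial)(x_aP^{s-1})&=x_aw_b(s-1)P^{s-2}+P^*_{ab}(\partial)P^{s-1},\\
 P_b^*(\partial)(r_a(s)P^{s-1})&=\Bigl(r_a(s)w_b(s-1)+s^{2d-4-k}\sum_cP\,P^*_{bc}(\xi)\frac{\partial v_a}{\partial x_c}+\cdots\Bigr)P^{s-2},
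\end{align*}
where the dots have degree less than $2d-4-k$ in $s$. Since $P\,P^*_{bc}(\xi)=x_bx_c+\partial x_c/\partial\xi_b$, the sum over $c$ equals $x_bv_a+\partial v_a/\partial\xi_b$. Therefore
\[
 \beta(s)x_ar_b(s-1)+\beta(s-1)x_br_a(s)+r_a(s)r_b(s-1)
 +s^{2d-4-k}\Bigl(x_bv_a+\frac{\partial v_a}{\partial\xi_b}\Bigr)
\]
is symmetric in $a$ and $b$, up to terms of degree less than $2d-4-k$.

The alternating part of $r_a(s)r_b(s-1)$ has degree less than $2d-4-k$. Also
\[
 \beta(s)r(s-1)-\beta(s-1)r(s)=(k+1)s^{2d-4-k}v+\cdots.
\]
Thus the coefficient of $s^{2d-4-k}$ gives
\[
 \frac{\partial v_b}{\partial\xi_a}-\frac{\partial v_a}{\partial\xi_b}=k(x_av_b-x_bv_a),
 \qquad\text{that is,}\qquad \dd\omega=k\,\dd\log P^*\wedge\omega.
\]
The form $\omega$ is invariant under scalar multiplication of $\xi$. So Cartan's formula yields
\[
 0=\dd(\omega(E))+kd\,\omega-k\,\omega(E)\,\dd\log P^*.
\]
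This is (\ref{eqn:omega}) with $\rho=\omega(E)/(kd)$. If $\rho$ were constant, then $v=k\rho x$ would be a constant multiple of $x$.
\end{proof}

The function $\rho$ must have a pole along some irreducible component of $\{P=0\}$, since a polynomial of degree $0$ is constant. Our aim is to exclude such poles.

\section{Poles along the hypersurface}

\subsection{The dual variety}

Let $P$ be an EKP-form with $n\geq2$. Let $h$ be an irreducible factor of $P$ over $\C$, of multiplicity $m$. Since $J_P\not\equiv0$, we have $m<d$. Put
\[
 X=\{h=0\},\qquad\delta=d-m,\qquad\tau=P/h^{m-1},\qquad\eta=\tau\phi=\nabla P/h^{m-1}.
\]
The mapping $\eta$ is polynomial and homogeneous of positive degree. The closure $Z$ of $\eta(X)$ is the cone over the dual variety of $X$. Let $I\subset\C[\xi]$ be its ideal. By Lemma \ref{lem:basic},
\begin{equation}\label{eqn:orders}
 P^*(\eta(x))=\frac{\tau^d}{P},\qquad(\nabla P^*)(\eta(x))=\frac{\tau^{d-1}}{P}\,x.
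\end{equation}
These vanish along $X$ to the orders $\delta$ and $\delta-1$, respectively.

Fix a general point $x^0\in X$, and put $\zeta=\eta(x^0)$, $T=T_\zeta Z$ and $L=T^\perp\subset V$. By generality we may assume the following.
\begin{itemize}
\item $X$ is smooth at $x^0$, with local equation $\tau$.
\item $Z$ is smooth at $\zeta$, and $\eta:X\to Z$ is a submersion at $x^0$.
\item The rank of $(P^*)''$ is constant on $Z$ near $\zeta$.
\item $x^0\in L\subset X$, and $\eta(x)=\kappa(x)\zeta$ for $x\in L$, where $\kappa$ is a form on $L$ with $\kappa(x^0)=1$.
\end{itemize}
The last property is the biduality theorem (\cite[Chapter 1]{GKZ}).

Let $Q$ be a holomorphic germ at $\zeta$ that vanishes to order at least $\nu$ along $Z$. The term of degree $\nu$ of its Taylor series at $\zeta$ is a polynomial on $V^*/T=L^*$. We denote it by $Q_\zeta$. Thus $Q_\zeta(\partial)$ is a differential operator on $L$.

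Let $\mathcal O$ be the local ring of $V$ at $x^0$, and put $\calF_j=\tau^{-j}\mathcal O[s]P^s$.

\begin{lem}\label{lem:pole}
If $Q\in I^\nu$ is a form of degree $N$, then $Q(\partial)\calF_j\subset\calF_{j+N-\nu}$.
\end{lem}

\begin{proof}
For a form $f$ of degree $N$ and $a\in\mathcal O[s]$, we have
\[
 f(\partial)(a\tau^{-j}P^s)\equiv(ms-j)_N\,a\,f(\nabla\tau)\,\tau^{-j-N}P^s\pmod{\calF_{j+N-1}}.
\]
On $X$ the vectors $\nabla\tau$ and $\eta$ are proportional. So $\tau$ divides $f(\nabla\tau)$ in $\mathcal O$ if $f\in I$. This proves the cases $\nu=0,1$. The general case follows by taking products.
\end{proof}

\subsection{The leading coefficient}

\begin{lem}\label{lem:symbol}
Assume that $m=1$. There is a form $\Delta$ on $L$, dividing a power of $\kappa$, with the following property. Put $\psi=\kappa^s\Delta^{1/2}$. If $Q\in I^\nu$ $(\nu\geq1)$ is a form of degree $N$ and $Q(\partial)P^s=aP^{s-N+\nu}$, then
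\[
 a|_L=(s)_{N-\nu}\,\kappa^{N-\nu}\,\psi^{-1}Q_\zeta(\partial)\psi.
\]
\end{lem}

\begin{proof}
Here $\tau=P$ and $\eta=\nabla P$. Throughout the proof $x$ is a point of $L$ near $x^0$. Differentiating $\nabla P=\kappa\zeta$ along $L$, we have
\begin{equation}\label{eqn:HL}
 P''(x)l=(\partial_l\kappa)(x)\,\zeta\qquad(l\in L).
\end{equation}
Since $T_xX=\zeta^\perp$, the matrix $P''(x)$ induces a linear map $H(x):\zeta^\perp/L\to T/\C\zeta$.

Let $f\in I$ be a form of degree $N$, and put $l=\nabla f(\zeta)\in L$. Such vectors span $L$. Since $f''(\zeta)\zeta=(N-1)l$, the matrix $f''(\zeta)$ induces a linear map $S(l):T/\C\zeta\to\zeta^\perp/L$. Up to sign, this is the second fundamental form of $Z$ in the conormal direction $l$. So it depends only on $l$, and depends on it linearly.

We claim that
\begin{equation}\label{eqn:MF}
 S(x)H(x)=\kappa(x)\cdot\mathrm{id}.
\end{equation}
Take a curve $x(\epsilon)$ in $X$ through $x$, and put $\zeta(\epsilon)=\nabla P(x(\epsilon))/\kappa(x)$. The vector $x(\epsilon)$ is conormal to $Z$ at $\zeta(\epsilon)$. Hence $x(\epsilon)=\sum_ic_i(\epsilon)\nabla f_i(\zeta(\epsilon))$ with forms $f_i\in I$. Differentiating at $\epsilon=0$ and reducing modulo $L$ gives (\ref{eqn:MF}). We put $\Delta=\det S$. It divides a power of $\kappa$.

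Now let $f$ and $l$ be as above, and let $a\in\mathcal O[s]$. Modulo $\calF_{N-2}$, the element $f(\partial)(aP^s)$ equals $(s)_{N-1}P^{s-N+1}$ times
\begin{equation}\label{eqn:three}
 (s-N+1)\,a\,\frac{f(\nabla P)}{P}+\bigl\langle(\nabla f)(\nabla P),\nabla a\bigr\rangle+\frac a2\tr\bigl(f''(\nabla P)P''\bigr).
\end{equation}
We restrict the three terms to $L$. Comparing the gradients of $f(\nabla P)$ and $P$ by means of (\ref{eqn:HL}), we get $f(\nabla P)/P=\kappa^{N-2}\partial_l\kappa$ on $L$. The second term is $\kappa^{N-1}\partial_la$.

For the third term, note that $f''(\zeta)P''(x)$ preserves the flag $L\subset\zeta^\perp\subset V$. By (\ref{eqn:HL}), its traces on $L$ and on $V/\zeta^\perp$ are both $(N-1)\partial_l\kappa$. On $\zeta^\perp/L$ it induces $S(l)H(x)$, whose trace is $\kappa\,\partial_l\log\Delta$ by (\ref{eqn:MF}). Hence the restriction of (\ref{eqn:three}) to $L$ is
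\[
 \kappa^{N-1}\Bigl(\partial_la+s\,a\,\partial_l\log\kappa+\frac a2\,\partial_l\log\Delta\Bigr).
\]

For $j\geq0$ put $\sigma_j(aP^{s-j})=a|_L\,\kappa^{s-j}\Delta^{1/2}/(s)_j$. The calculation above, with $s-j$ in place of $s$, says that
\[
 \sigma_{j+N-1}(f(\partial)g)=\partial_l\,\sigma_j(g)\qquad(g\in\calF_j).
\]
Since $\partial_l=f_\zeta(\partial)$, the lemma follows by writing $Q$ as a sum of products of $\nu$ forms in $I$.
\end{proof}

\subsection{An estimate for the obstruction}

Suppose now that $P$ is as in Proposition \ref{prop:obstruction}, and let $\omega$ be the $1$-form (\ref{eqn:omega}). Let $x(t)$ be a holomorphic arc with $x(0)=x^0$ and $\tau(x(t))=t$. Put $\eta(t)=\eta(x(t))=t\,\phi(x(t))$.

\begin{prop}\label{prop:bounded}
Let $\theta=\sum_a\theta_a\,\partial/\partial\xi_a$ be a germ of holomorphic vector field at $\zeta$ that vanishes on $Z$. Let $\chi$ be a holomorphic germ at $\zeta$, and put $Q=\theta P^*-\chi P^*$. Assume one of the following.
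\begin{enumerate}
\item[\rm(a)] $Q$ vanishes to order at least $\delta$ along $Z$.
\item[\rm(b)] $m=1$, $\delta\geq2$, $Q$ vanishes to order at least $\delta-1$ along $Z$, and its Taylor term $Q_\zeta$ of degree $\delta-1$ satisfies $Q_\zeta(\partial)(\kappa^s\Delta^{1/2})=0$.
\end{enumerate}
Then the value of $\omega(\theta-\chi E/d)$ at $\eta(t)$ is bounded as $t\to0$.
\end{prop}

\begin{proof}
Put $\vartheta=\theta-\chi E/d$, so that $Q=\sum_a\vartheta_aP_a^*$. Put $\nu=\delta$ in case (a) and $\nu=\delta-1$ in case (b).

Suppose first that the $\theta_a\in I$ are homogeneous polynomials of degree $N$, that $\chi$ is a homogeneous polynomial of degree $N-1$, and that $Q\in I^\nu$. By (\ref{eqn:w}) and (\ref{eqn:r}),
\begin{equation}\label{eqn:extract}
 Q(\partial)P^s-\beta(s)\sum_a\vartheta_a(\partial)(x_aP^{s-1})=\sum_a\vartheta_a(\partial)(r_a(s)P^{s-1}).
\end{equation}
After division by $P^{s-1}$, the coefficient of $s^{N+d-2-k}$ on the right is the value of $\omega(\vartheta)$ at $\phi(x)$. The sum on the left equals
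\[
 \sum_a\theta_a(\partial)(x_aP^{s-1})-\Bigl(s-1+\frac nd\Bigr)\chi(\partial)P^{s-1},
\]
which lies in $\calF_{m+N-1}$ by Lemma \ref{lem:pole}. The same lemma gives $Q(\partial)P^s\in\calF_{m+N-1+\delta-\nu}$.

Hence $\omega(\vartheta)$ is $O(t^{1-N+\nu-\delta})$ at $\phi(x(t))$. It is homogeneous of degree $N-1$ in $\xi$, so it is $O(t^{\nu-\delta})$ at $\eta(t)$. If the condition on $Q_\zeta$ in (b) holds, then the leading coefficient of $Q(\partial)P^s$ vanishes at $x^0$ by Lemma \ref{lem:symbol}. The estimate then improves from $O(t^{-1})$ to $O(1)$.

We pass to holomorphic germs. The polynomial pairs $(\theta,\chi)$ with $\theta_a\in I$ and $Q\in I^\nu$ form the kernel of a homomorphism of graded $\C[\xi]$-modules. The ring of holomorphic germs at $\zeta$ is flat over $\C[\xi]$. So the given pair is a finite sum $\sum_jg_j\cdot(\theta^{(j)},\chi^{(j)})$, with holomorphic $g_j$ and homogeneous polynomial pairs in this kernel. This proves (a).

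In case (b), choose a linear form $\ell$ with $\ell(\zeta)=1$. Replace each $g_j$ by $g_j(\zeta)$ times a power of $\ell$, so that the sum becomes homogeneous. This does not change $Q_\zeta$, and it changes the value of $\omega(\vartheta)$ at $\eta(t)$ by $O(t)\cdot O(t^{-1})$. Thus (b) also follows from the polynomial case.
\end{proof}

\section{The characterization of local functional equations}

\subsection{The main theorems}

We keep the notation of \S4.1. If $\delta\geq2$, then $P^*$ and its gradient vanish on $Z$ by (\ref{eqn:orders}). The rank of $(P^*)''$ is locally constant on $Z$. So the Morse lemma with parameters gives holomorphic coordinates $(z,y,u)$ centred at $\zeta$ such that
\begin{equation}\label{eqn:split}
 Z=\{y=0,\ u=0\},\qquad P^*=\sum_ju_j^2+p(z,y),
\end{equation}
where $p$ vanishes to order at least $3$ along $y=0$. We denote this order by $\mu$, with $\mu=\infty$ if $p=0$. It is at least the multiplicity of $P^*$ along $Z$.

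\begin{prop}\label{prop:nopole}
Let $P$ and $\rho$ be as in Proposition {\rm\ref{prop:obstruction}}. Then $\rho$ has no pole along $X$ in each of the following cases:
\[
 {\rm(i)}\ \ \delta\leq2;\qquad{\rm(ii)}\ \ \delta\geq3\text{ and }\mu\geq\delta-1;\qquad{\rm(iii)}\ \ d=6\text{ and }m=1.
\]
\end{prop}

\begin{proof}
Suppose that $\rho$ has a pole of order $e\geq1$ along $X$. Since $x^0$ is general, $\tau^e\rho$ does not vanish at $x^0$.

In case (i), apply Proposition \ref{prop:bounded} (a) with $\theta=0$ and $\chi=-1$. It shows that $\omega(E/d)=k\rho$ is bounded along the arc, a contradiction.

Now let $\delta\geq3$. Put $\mu_0=\delta-1$ in case (ii) and $\mu_0=3$ in case (iii). In both cases $\mu_0\leq\mu$ and $\mu_0<\delta$. We construct a vector field of Euler type that is tangent to $\eta(t)$.

The mapping $(z\circ\eta,\tau)$ is a submersion at $x^0$. So we may choose the arc $x(t)$ in such a way that $\eta(t)=(0,y(t),u(t))$. By (\ref{eqn:orders}) and (\ref{eqn:split}),
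\begin{equation}\label{eqn:arc}
 u(t)=O(t^{\delta-1}),\qquad(\nabla_yp)(0,y(t))=O(t^{\delta-1}).
\end{equation}
We have $\langle x(t),\eta(t)\rangle=d\cdot t$, and $\langle x'(t),\eta(t)\rangle=t\frac{\dd}{\dd t}\log P(x(t))$ tends to $m$. Hence $\langle x^0,\eta'(0)\rangle=\delta\neq0$. Since $u'(0)=0$, we may assume that $y_1'(0)\neq0$. Define holomorphic functions $a_i$, $b_j$ of one variable by
\[
 a_i(y_1(t))=ty_i'(t)-y_i(t),\qquad b_j(y_1(t))=tu_j'(t)-\frac{\mu_0}2u_j(t).
\]
Then $a_i(y_1)=O(y_1^2)$ and $b_j(y_1)=O(y_1^{\delta-1})$. The vector field
\[
 \theta=\sum_i\bigl(y_i+a_i(y_1)\bigr)\frac{\partial}{\partial y_i}
 +\sum_j\Bigl(\frac{\mu_0}2u_j+b_j(y_1)\Bigr)\frac{\partial}{\partial u_j}
\]
vanishes on $Z$ and restricts to $t\,\dd/\dd t$ on the arc $\eta(t)$. By (\ref{eqn:omega}) and (\ref{eqn:orders}), at $\eta(t)$ we have
\begin{equation}\label{eqn:unbounded}
 \omega\Bigl(\theta-\frac{\mu_0}dE\Bigr)=\bigl(k(\delta-\mu_0)+e+O(t)\bigr)\,\rho(x(t)).
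\end{equation}
This is unbounded, because $k(\delta-\mu_0)+e>0$. On the other hand,
\[
 Q=\theta P^*-\mu_0P^*=\Bigl(\sum_iy_i\frac{\partial}{\partial y_i}-\mu_0\Bigr)p
 +\sum_ia_i\frac{\partial p}{\partial y_i}+2\sum_jb_ju_j
\]
vanishes to order at least $\mu_0+1$ along $Z$. In case (ii) this contradicts Proposition \ref{prop:bounded} (a).

It remains to treat case (iii). Here $\delta=\deg\kappa=5$, and $Q$ vanishes to order at least $4$ along $Z$. The differentials of $y$ and $u$ at $\zeta$ are linear coordinates on $L^*$. Write $p(0,y)=p_3(y)+p_4(y)+\cdots$, with $p_j$ homogeneous of degree $j$. Then
\begin{equation}\label{eqn:Qzeta}
 Q_\zeta=p_4+y_1^2\sum_ic_i\frac{\partial p_3}{\partial y_i}
\end{equation}
for some constants $c_i$.

Let $x^1\in L$ be near $x^0$, with $\kappa(x^1)=1$. As above, there is an arc through $x^1$ on which $P=t$ and $z\circ\eta=0$, and (\ref{eqn:arc}) holds for it. Write $y(t)=ty^{(1)}+t^2y^{(2)}+\cdots$. By (\ref{eqn:HL}), the image of $\eta'(0)$ in $L^*$ is $(y^{(1)},0)=(\nabla\log\kappa)(x^1)$. As $x^1$ varies, the multiples of these points are Zariski dense in $\Sigma(\kappa)$. The coefficients of $t^2$ and $t^3$ in the second relation of (\ref{eqn:arc}) give
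\[
 (\nabla p_3)(y^{(1)})=0,\qquad(\nabla p_4)(y^{(1)})+p_3''(y^{(1)})\,y^{(2)}=0.
\]
The first equation shows that the quadratic polynomials $\partial p_3/\partial y_i$ vanish on $\Sigma(\kappa)$. The second shows that the differential of $p_4$ at $y^{(1)}$ is a linear combination of their differentials. Pairing it with $y^{(1)}$, we also get $p_4(y^{(1)})=0$.

By (\ref{eqn:Qzeta}), $Q_\zeta$ is therefore zero or satisfies the hypotheses of Proposition \ref{prop:quartic}. Since $\Delta$ divides a power of $\kappa$, we conclude that $Q_\zeta(\partial)(\kappa^s\Delta^{1/2})=0$. Now (\ref{eqn:unbounded}) contradicts Proposition \ref{prop:bounded} (b).
\end{proof}

\begin{thm}\label{thm:main}
Let $P$ be a real form of degree $d$ with $1\leq d\leq6$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a real form $P^*$ of degree $d$ such that $(P,P^*)$ satisfies the local functional equation {\rm(\ref{eqn:LFE})}.
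\item[\rm(ii)] $P$ is a balanced EKP-form.
\end{enumerate}
If they hold, then $P^*$ is a constant multiple of the multiplicative Legendre transform of $P$, and {\rm(\ref{eqn:D})} holds. If $P$ is irreducible over $\R$, then the word ``balanced'' may be omitted in {\rm(ii)}.
\end{thm}

\begin{thm}\label{thm:general}
Let $P$ be a real balanced EKP-form of any degree $d$. Assume that $\mu\geq d-m-1$ for each irreducible factor of $P$ over $\C$ whose multiplicity $m$ is at most $d-5$. Then $P$ and its transform satisfy {\rm(\ref{eqn:D})} and {\rm(\ref{eqn:LFE})}.
\end{thm}

\begin{proof}[Proof of Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:general}}]
By Lemma \ref{lem:basic} and Proposition \ref{prop:LFE}, it suffices to prove (\ref{eqn:D}) for a balanced EKP-form $P$ that has degree at most $6$ or satisfies the hypothesis of Theorem \ref{thm:general}.

Suppose that (\ref{eqn:D}) fails. Then Proposition \ref{prop:obstruction} gives a non-constant function $\rho$. So $n\geq2$, and $\rho$ has a pole along some component $X$ of $\{P=0\}$. Since $\mu\geq3$, cases (i) and (ii) of Proposition \ref{prop:nopole} exclude $\delta\leq4$. Hence $\delta\geq5$. If $d\leq6$, this forces $d=6$ and $m=1$, which is excluded by case (iii). Under the hypothesis of Theorem \ref{thm:general}, it is excluded by case (ii).
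\end{proof}

\subsection{The gamma factors}

\begin{cor}\label{cor:gamma}
Let $P$ be a real balanced EKP-form covered by Theorem {\rm\ref{thm:main}} or {\rm\ref{thm:general}}, with transform $P^*$ and $d\geq2$. Then $P^*(\partial)P^{s+1}=\prod_{a=1}^d(s+\alpha_a)\,P^s$, where
\[
 \alpha_1=1,\qquad\alpha_d=\frac nd,\qquad\alpha_1+\cdots+\alpha_d=\frac{n+d}2.
\]
Each $\gamma_{ij}(s)$ is the product of $(2\pi)^{-ds}\prod_a\Gamma(s+\alpha_a)$ and a meromorphic function of period $4$. For $d=4$ the numbers $\alpha_a$ are $1,\ \alpha,\ 1+n/4-\alpha,\ n/4$, where $\alpha$ is a root of
\[
 \frac n4\,\alpha\Bigl(1+\frac n4-\alpha\Bigr)=P^*(\partial)P.
\]
\end{cor}

\begin{proof}
Putting $s=0$ in (\ref{eqn:D}) gives $\beta(0)=0$, and Lemma \ref{lem:leading} gives the two highest coefficients of $\beta$. The assertions on the $\alpha_a$ now follow from (\ref{eqn:b}). By (\ref{eqn:rec}), we have $(2\pi\sqrt{-1})^d\gamma_{ij}(s+1)=\pm b(s)\gamma_{ij}(s)$, which gives the assertion on $\gamma_{ij}$.
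\end{proof}

For the Clifford quartic form attached to a $C_p\otimes C_q$-module, the formulas of \cite{KS} correspond to $\alpha=(p+q)/2$.

\subsection{A non-prehomogeneous example of degree 6}

Let $V=\mathfrak{so}(7)$ be the $21$-dimensional space of alternating matrices of size $7$. We identify $V$ with $V^*$ by $\langle x,\xi\rangle=-\frac12\tr(x\xi)$. Let $P$ be the sum of the squares of the seven principal Pfaffians of size $6$. This is an $SO(7)$-invariant form of degree $6$.

On the standard Cartan subalgebra, $P=(a_1a_2a_3)^2$ and $\phi(a)=(2/a_1,2/a_2,2/a_3)$. The conjugates of this subalgebra are dense in $V$. Hence $\phi$ is dominant and $P(\phi(x))P(x)=2^6$, so $P$ is an EKP-form. Every factor of $P$ is $SO(7)$-invariant, and $(a_1a_2a_3)^2$ has no proper non-constant factor invariant under the Weyl group. So $P$ is irreducible. By Theorem \ref{thm:main}, $(P,P)$ satisfies a local functional equation.

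Suppose that $P$ were a relative invariant of a prehomogeneous vector space. Then the identity component of the group preserving $P$ up to scalars would have an open orbit. It contains $SO(7)$, so it acts irreducibly. Its semisimple part is simple, since $21=3\cdot7$ and $\mathfrak{so}(7)$ has no non-trivial representation of dimension $3$. By the classification in \cite{SK}, it would be $SL(6)$ acting on symmetric matrices. This is impossible, because $\mathfrak{sl}(6)$ does not contain $\mathfrak{so}(7)$.

\begin{rem}
It is natural to ask whether Theorem \ref{thm:main} holds in every degree. We have neither a proof nor a counterexample for $d\geq7$. Sections 2, 3 and 4 are valid in all degrees. The bound $d\leq6$ is used only to produce a vector field to which Proposition \ref{prop:bounded} applies and for which (\ref{eqn:unbounded}) is unbounded.
\end{rem}

\end{document}
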